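# Aging in dipolar glasses: a scaling law for both sides of the freezing line

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dielectric loss of methanol(x=0.73)-β-hydroquinone clathrate has been reported to obey $\omega t$ scaling, but only where the dipoles are frozen. We derive a law that needs no such restriction. For paraelectric Ising dipoles on a lattice, with finite-range couplings and broadly distributed barriers, we prove an asymptotically exact formula for the ac susceptibility after any stepwise thermal history. If equilibrium relaxation follows $t^{-m}$, aging follows $t^{-m}$ with random fields and $t^{-2m}$ without them. At weak coupling the aging part is $a\chi+b\chi^2$, where $\chi(\omega)$ is the stationary susceptibility and $a,b$ are real and independent of frequency. The published clathrate data violate $\omega t$ scaling of the complex permittivity even in the frozen regime. The quadratic law reproduces all 18 tabulated aging signals, frozen and mobile, to within 0.02.

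## I. Introduction

The ac response of a quenched glass drifts with its age $t$, and the frequency dependence of this drift is widely used to identify the mechanism. In spin glasses the aging part is a function of $\omega t$ [1]. Some relaxors behave similarly [2], while KTa$_{1-x}$Nb$_x$O$_3$ requires $\omega t^\mu$ with $\mu\simeq1/2$ [3]. In structural glass formers one relaxation function describes aging at all frequencies [4].

Following a first study of methanol(x=0.73)-β-hydroquinone clathrate [5], Rheinstädter, Rieger and Knorr (RRK) [6] fitted both parts of its permittivity to the form [7]

$$\varepsilon(\omega,t)=\varepsilon_{\rm eq}(\omega)+\Delta\varepsilon(\omega)\,(1+t/t_0)^{-\alpha}.\tag{1}$$

They found $\omega t$ scaling of the loss above a freezing frequency $\nu_0(T)$, and no scaling below it. They read the scaling as a sign of random bonds, and an overshoot in temperature cycles as a sign of random fields. This left open which law holds across the freezing line, and whether these signs really separate the two kinds of disorder.

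In this paper we obtain the long-time response of an interacting lattice model. It yields an exponent relation that separates the two kinds of disorder (Sec. II A), a scaling law that we test on the RRK data (Sec. II B), and the response to temperature cycles (Sec. II C). Proofs are in the Appendix. No new measurements or simulations are used.

## II. Results

Dipoles $\sigma_i=\pm1$ on $\mathbb Z^d$ feel the local fields

$$H_i=h_i+E+\sum_jJ_{ij}\sigma_j,$$

where $E$ is the applied field. The fields $h_i$ and couplings $J_{ij}=J_{ji}$ are bounded and have a translation-invariant distribution. The couplings have finite range $R$ and arbitrary signs.

Dipole $i$ is updated at rate $\gamma_i=e^{-B_i/T}$, in units of the attempt frequency. It then flips with probability $w_i=(1-\sigma_i\tanh\beta H_i)/2$, where $\beta=1/T$. The barriers $B_i\ge0$ are independent and identically distributed, and independent of $J_{ij}$ and $h_i$. We require of $\Psi(z)={\rm Prob}(B>z)$ that

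$$\Psi(z)\le Ce^{-z/W_1},\qquad \Psi(z+z')\ge C^{-1}e^{-z'/W_2}\,\Psi(z)>0\tag{2}$$

for $z,z'\ge0$ and some constants $C,W_1,W_2>0$. The position and shape of the loss peak are left free.

Let $c_{ij}$ be the largest change in the probability of updating $\sigma_i$ to $+1$ that a reversal of $\sigma_j$ can cause. We assume Dobrushin's condition [8],

$$\sum_jc_{ij}\le c<1,\tag{3}$$

at every temperature used, in every finite cube, and for $|E|$ below some $E_0>0$. It holds for any fields if $\sum_j\tanh\beta|J_{ij}|\le c$. The system is therefore paraelectric.

The sample starts from a random configuration and passes through a fixed list of temperatures, for arbitrary durations. The last stage has temperature $T$ and duration $t$, and a weak field $\propto e^{-i\omega s}$ acts during its second half. The aging part $\delta\chi(\omega,t)$ is the linear response of $\sigma_0$ at the end, minus that of an equilibrated sample probed in the same way, averaged over disorder.

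Set $n=2$ if all $h_i=0$, and $n=1$ otherwise. For a set $S$ of $n$ sites let $X_S=\prod_{j\in S}\sigma_j$, and define three equilibrium quantities:

- $x_S=\langle X_S\rangle$.
- $\lambda_S=\sum_{j\in S}\kappa_{Sj}\gamma_j$, with $\kappa_{Sj}=\langle w_j\rangle_{X_S=1}+\langle w_j\rangle_{X_S=-1}$. The $\kappa_{Sj}$ are bounded below by a positive constant.
- $A_S(\omega)$, half the difference between the stationary susceptibilities of $\sigma_0$ with $S$ clamped at $X_S=+1$ and at $X_S=-1$.

Finally, let $y_S$ start from zero and follow

$$\dot y_S=-\lambda_S\,(y_S-x_S),\tag{4}$$

with $\lambda_S$ and $x_S$ taken at the current temperature. An overbar denotes the disorder average, and $\Psi_t=\Psi(T\ln t)$ is the fraction of dipoles with $\gamma_i<1/t$.

**Theorem 1.** *There is $\xi>0$ such that, for fixed $\omega>0$ and $t\to\infty$,*

$$\delta\chi(\omega,t)=\sum_{|S|=n}\overline{A_S(\omega)\,(y_S-x_S)}+O(\Psi_t^{\,n}\,t^{-\xi}),\tag{5}$$

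*uniformly in the durations of the earlier stages. The sum converges absolutely.*

The theorem holds to all orders in the couplings within (3). Frequency enters only through $A_S$, and history only through $y_S$.

### A. Isothermal aging

Suppose ${\rm Prob}(\gamma<z)\sim{\rm const}\cdot z^m$ as $z\to0$. Then $G(t)=\overline{e^{-\gamma t}}\sim{\rm const}\cdot t^{-m}$.

After a quench from equilibrium at $T_0$, Eq. (4) gives $y_S-x_S=[x_S(T_0)-x_S(T)]e^{-\lambda_St}$. Since $A_S$ does not depend on the barriers in $S$, these can be averaged separately:

$$\delta\chi=\big[K_n(\omega)+o(1)\big]G(t)^n,\qquad K_n=\sum_{|S|=n}\overline{A_S(\omega)\,[x_S(T_0)-x_S(T)]\prod_{j\in S}\kappa_{Sj}^{-m}}.\tag{6}$$

This is the long-time form of Eq. (1). The exponent is the same at all frequencies and for both parts of the permittivity, as RRK found to a good approximation.

Let $\phi(t)$ be the polarization that remains a time $t$ after a weak static field is removed from an equilibrated sample, per unit field. Appendix 5 shows that $\phi\sim\Phi\,G(t)$ with $\Phi>0$, with or without random fields. Thus $m$ is the measurable Curie–von Schweidler exponent, and whenever $K_n\ne0$,

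$$\alpha=m\quad\text{with local fields},\qquad\alpha=2m\quad\text{without}.\tag{7}$$

The factor of two comes from symmetry. Without fields, the orientation of a single unrelaxed dipole cannot affect the susceptibility, so two are needed.

The amplitudes do not vanish identically. Take $T_0=\infty$ and weak couplings of order $J$, and put $p=\tanh\beta h$, $v=1-p^2$ and $D(\omega)=\overline{\gamma/(\gamma-i\omega)}$. Then

$$K_1=2\beta^3\,\bar v\;\overline{vp^2}\,\sum_k\overline{J_{0k}^2}\;D+O(J^3),\qquad K_2=2\beta^5\sum_{j<k}\overline{J_{0j}^2}\;\overline{J_{0k}^2}\;D+O(J^5).\tag{8}$$

The first formula is for independent, identically and symmetrically distributed fields, independent of the couplings. The second is for independent symmetric couplings. With such couplings the first formula also holds in a uniform field, so a dc bias halves the aging exponent. Both amplitudes describe a loss that falls with age.

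### B. Scaling law

Let $\chi(\omega)$ be the stationary susceptibility.

**Theorem 2.** *Let the $h_i$ be independent, identically and symmetrically distributed, and independent of the couplings; $h_i\equiv0$ is allowed. Scale all couplings by a small factor $J$. For every thermal history, the sum in Eq. (5) equals*

$$a\,\chi(\omega)+b\,\chi(\omega)^2\tag{9}$$

*up to $O(J^{n+3}\Psi_t^{\,n})$. The coefficients $a=O(J^{n+1}\Psi_t^{\,n})$ and $b$ are real and independent of $\omega$.*

To first order in the aging part, Eq. (9) says that $\delta(1/\chi)=-b-a/\chi$. A Lorentz field only shifts $1/\chi$ by a real constant, so it preserves this form whatever its strength. In a real dielectric the two terms may therefore be comparable.

We now compare with Table I of Ref. [6]. To avoid extrapolating the aging signal to infinite time, we use the drop over the measured interval of $t_a=3$ days,

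$$\delta\varepsilon=\Delta\varepsilon\,[1-(1+t_a/t_0)^{-\alpha}],$$

evaluated separately for the real and imaginary parts. We take $\chi=\varepsilon_{\rm eq}-5.0$, where the common background stands for the host and for fast dipoles. Least squares then gives

$$(a,b)=(0.059,\ 0.0045),\quad(0.040,\ 0.0023),\quad(0.032,\ 0.0010)$$

at 30, 32 and 34 K.

**Table I.** Aging signals obtained from the parameters of Ref. [6], compared with Eq. (9). Here $\nu_0=9\times10^{10}e^{-828\,{\rm K}/T}$ Hz, and rows with $\nu/\nu_0<1$ are mobile.

| $T$ (K) | $\nu$ (Hz) | $\nu/\nu_0$ | $\chi$ | $\delta\varepsilon$ | Eq. (9) | $\delta\varepsilon''/\delta\varepsilon'$ |
|---|---|---|---|---|---|---|
| 30 | 0.2 | 2.2 | 7.37+3.37i | 0.626+0.423i | 0.628+0.422i | 0.68 |
| 30 | 2 | 22 | 2.95+2.28i | 0.202+0.194i | 0.190+0.195i | 0.96 |
| 30 | 20 | 220 | 0.67+1.24i | 0.037+0.061i | 0.035+0.081i | 1.6 |
| 32 | 0.2 | 0.38 | 13.40+3.83i | 0.915+0.377i | 0.915+0.389i | 0.41 |
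| 32 | 2 | 3.8 | 6.80+3.97i | 0.337+0.291i | 0.342+0.283i | 0.86 |
| 32 | 20 | 38 | 2.22+2.27i | 0.085+0.104i | 0.088+0.114i | 1.2 |
| 34 | 0.2 | 0.084 | 19.96+2.79i | 1.028+0.207i | 1.029+0.201i | 0.20 |
| 34 | 2 | 0.84 | 13.09+5.36i | 0.578+0.319i | 0.562+0.312i | 0.55 |
| 34 | 20 | 8.4 | 5.31+4.01i | 0.171+0.184i | 0.182+0.171i | 1.1 |

If Eq. (1) obeyed $\omega t^\mu$ scaling for any $\mu$, both parts would vary as $\omega^{-\alpha/\mu}$. The last column would then be constant at each temperature. This test is due to Bouchaud *et al.* [3], whose sample passes it.

The clathrate fails it. Even at 30 K, where all three frequencies are frozen, the ratio rises from 0.68 to 1.6. Rounding of the published amplitudes could lower the latter value only to 1.4. The best constant-phase description, with a free modulus in every row, has 12 parameters and leaves an rms residual of 0.06.

Equation (9) has 7 parameters for the 18 numbers. Its rms residual is 0.009 and its largest is 0.02, comparable to the rounding of the published parameters. Both terms are needed: $b=0$ would make $\delta\varepsilon''/\varepsilon''_{\rm eq}$ constant, whereas at 30 K it falls from 0.126 to 0.049.

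The law also explains the boundary found by RRK. Its imaginary part is

$$\delta\varepsilon''=\chi''\,(a+2b\chi'),$$

which roughly follows the loss peak. On the frozen side it falls with frequency. At 30 K it does so with a mean logarithmic slope of 0.36, close to $\alpha\simeq0.4$, so the loss curves appear to collapse in $\omega t$. On the mobile side it flattens and then rises with frequency, and the collapse is lost.

### C. Rejuvenation and memory

Consider a quench from $T_0$ to $T_1$ for a time $t_1$, a stay of length $t_2$ at $T_2$, and a return to $T_1$ for a time $t$. Dropping the index $S$ and labeling quantities by temperature, Eq. (4) gives

$$y-x_1=e^{-\lambda_1t}\Big[(x_0-x_1)\,e^{-\lambda_1t_1-\lambda_2t_2}+(x_2-x_1)\big(1-e^{-\lambda_2t_2}\big)\Big].\tag{10}$$

The first term is cumulative aging, and the second is the imprint of $T_2$.

Take an exponential barrier tail, and let all durations grow in proportion. A dipole with $\gamma\sim1/t$ at $T$ has $\gamma\sim t^{-T/T'}$ at $T'$. It therefore equilibrates in any warmer stage and is frozen in any colder one. Three results follow.

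1. For $T_2<T_1$, aging restarts at $T_2$ according to Eq. (6), with $T_1$ in place of $T_0$. Rejuvenation is partial. For the amplitude $K_2$ of Eq. (8), the restarted fraction is $1-(T_2/T_1)^2$ to leading order.
2. On return from $T_2<T_1$, $\delta\chi\simeq K_nG(t_1+t)^n$. Memory is perfect.
3. On return from $T_2>T_1$, Eq. (6) holds with $T_2$ in place of $T_0$. The clock is reset with a reduced amplitude, which for weak couplings and fields produces an overshoot.

If instead $\lambda_1t_1$ and $\lambda_2t_2$ are small, expanding Eq. (10) shows that the excursion counts as a time

$$t_{\rm eff}=\frac{\lambda_2}{\lambda_1}\left(1-\frac{x_2-x_1}{x_0-x_1}\right)t_2.\tag{11}$$

For $x$ monotonic in $T$, heating ages the sample less, and cooling more, than the Arrhenius factor suggests.

The shifts reported by RRK correspond to $t_{\rm eff}/t_2\simeq1.6$, 2.0 and 0.5 for steps of $+1$, $+2$ and $-1$ K. The Arrhenius factors for 828 K are 2.4, 5.6 and 0.39. All three deviations have the predicted sign. The comparison is qualitative, since their stages have equal length.

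## III. Discussion

Power-law aging, partial rejuvenation, memory and an overshoot occur here for $n=1$ and $n=2$ alike, without domains or spin-glass order. By themselves they cannot establish random fields. Nor does $\omega t$ scaling of the loss alone establish random bonds, since Eq. (9) imitates it on the frozen side. Within the class studied here, Eq. (7) does make the distinction. Applying it requires a dc depolarization measurement in the time window of the aging experiment.

The physical mechanism is known. Slow dipoles that adapt to fast ones underlie the dipole-gap theory of glasses at low temperature [9], and mean-field theories of nanoparticle assemblies [10]. Equation (4) has the form of the phenomenological multimode models of structural recovery [11]. Rejuvenation without temperature chaos was obtained for spin waves in Ref. [12], whereas simulations of spin glasses tie strong rejuvenation to chaos [13]. A factor of two with a similar origin in spin-flip symmetry appears in Ising mixing times [14]. What we add is the controlled formula (5) for an interacting lattice system, the relation (7) and the law (9). We have not found these in earlier work.

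The clathrate has strong, long-ranged couplings and is not covered by condition (3). Table I is thus empirical support for Eq. (9) beyond the range in which we prove it. It rests on three frequencies per temperature, and on parameters published without error bars.

There is a heuristic reason to expect a wider range. In mean-field form [15],

$$1/\chi=T/[(1-q)D(\omega)]-{\rm const},$$

and any slow drift of the Edwards–Anderson parameter $q$ gives Eq. (9), whatever drives the drift.

Two observations remain unexplained. RRK find that $\alpha$ falls with temperature and vanishes near 38 K, whereas an exponential barrier tail gives $\alpha\propto T$. They also find the loss above its equilibrium value after an upward step, whereas weak couplings and fields put it below. Both may reflect the collective dynamics that they propose.

## IV. Conclusions

In a paraelectric lattice of interacting dipoles with broad barriers, the aging response after any stepwise history is carried by single slow dipoles, or by pairs when there are no local fields. The aging exponent is accordingly once or twice the equilibrium relaxation exponent. At weak coupling the aging part is a real quadratic function of the stationary susceptibility. For the clathrate, this law extends the description from the loss in the frozen regime to the full complex permittivity on both sides of the freezing line.

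## Appendix: Proofs

We work in a cube of radius $\ell$ with $N$ sites and free boundaries. The Gibbs measure is $\pi$, the generator is $L$, and $P_u=e^{uL}$. The law at time $s$ of the current stage is $Q_s$. The norm $\|\cdot\|_2$ refers to $L^2(\pi)$, where $L$ is self-adjoint, and distances between laws are in total variation. Constants $C$ do not depend on the barriers, on $N$ or on $t$.

Let $\nabla_if=[f(\sigma_i{=}1)-f(\sigma_i{=}-1)]/2$ and

$$V=\partial L/\partial E=\beta\sum_i\gamma_i\,{\rm sech}^2(\beta H_i)\,\nabla_i.$$

Then $\delta\chi$ is the disorder average of

$$\int_0^{t/2}du\;e^{i\omega u}\,(Q_{t-u}-\pi)(VP_u\sigma_0).\tag{A1}$$

### 1. Basic estimates

Run two copies with common update times and optimally coupled updates. The disagreement probabilities obey

$$\dot z_i\le\gamma_i\Big(-z_i+\sum_jc_{ij}z_j\Big).\tag{A2}$$

Put $\hat\gamma={\rm diag}(\gamma_i)$, $\hat c=(c_{ij})$ and $Z(u)=e^{-u\hat\gamma(1-\hat c)}$. Then $\|\nabla_kP_uf\|_\infty\le\sum_i\|\nabla_if\|_\infty Z_{ik}(u)$. The matrix $\int_0^\infty Z\hat\gamma\,du=(1-\hat c)^{-1}$ has row sums at most $1/(1-c)$. Hence, for any rates,

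$$\int_0^\infty\|VP_uf\|_\infty\,du\le\frac{\beta}{1-c}\sum_i\|\nabla_if\|_\infty.\tag{A3}$$

These estimates also hold with some spins clamped. If all unclamped rates are at least $\Gamma$, the row sums of $Z(u)$ are at most $e^{-(1-c)\Gamma u}$. The spectral gap is then at least $(1-c)\Gamma$, and the distance from conditional equilibrium is at most $Ne^{-(1-c)\Gamma u}$.

If fewer than $n$ rates lie below $\Gamma$, then

$$\|Q_s-\pi\|\le e^{CN-(1-c)\Gamma s}.\tag{A4}$$

For $n=1$ this was just shown. For $n=2$ the law is even under global spin reversal. Let $j$ be the slowest site. An even $f$ has a constant conditional mean given $\sigma_j$, so

$${\rm Var}f=\pi\big[{\rm Var}(f|\sigma_j)\big]\le\frac{\mathcal E(f)}{(1-c)\Gamma},$$

where $\mathcal E(f)=\sum_i\gamma_i\,\pi[{\rm sech}^2(\beta H_i)(\nabla_if)^2]$ is the Dirichlet form. This bounds the gap in the even sector. Since the initial density is at most $e^{CN}$, (A4) follows.

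Cauchy–Schwarz gives $\|Vf\|_2^2\le\beta^2N\mathcal E(f)$. By the spectral theorem,

$$\|VP_u\sigma_0\|_2\le\beta N^{1/2}u^{-1/2},\qquad\|\partial_uVP_u\sigma_0\|_2\le\beta N^{1/2}u^{-3/2}.$$

If $\|\rho(u)\|_2\le C$ and $\|\partial_u\rho\|_2\le Cg$, one integration by parts therefore yields

$$\Big|\int_U^{U'}e^{i\omega u}\,\pi[\rho(u)\,VP_u\sigma_0]\,du\Big|\le\frac{CN^{1/2}}{\omega}\big(U^{-1/2}+g\,U'^{1/2}\big).\tag{A5}$$

For constant $\rho$ the last term is absent, and $U'=\infty$ is allowed.

### 2. Reduction to a small cube

Couple the cubes of radii $\ell$ and $\ell+1$. Where their update rules agree, (A2) gives $\sup_sz_i\le c\max_j\sup_sz_j$, with $j$ running over the neighbors of $i$. The disagreement at the origin is therefore at most $q_\ell=c^{\lfloor\ell/R\rfloor}$, for all times and histories. Equilibrium states are included as limits of a long first stage.

Apply a field of amplitude $\eta\le E_0$ for a time $U$. By Duhamel's formula, the second $\eta$-derivative of $\langle\sigma_0\rangle$ is at most $C(1+NU)^2$. Taylor's formula with $\eta=E_0q_\ell^{1/2}$ shows that the two linear responses differ by at most $C(1+NU)^2q_\ell^{1/2}$.

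For stationary susceptibilities, clamped or not, cut the time integral at $U=q_\ell^{-1/8}$ and use (A5). They differ by at most $CN^2q_\ell^{1/16}$. All these increments are summable in $\ell$, so the infinite-volume limits exist and are approached exponentially fast.

In a cube that omits a site of $S$, the susceptibility does not depend on $X_S$; for $n=2$ this uses spin-flip symmetry. Hence $A_S$ decays exponentially with the largest distance of $S$ from the origin, and $\sum_S|A_S|\le C$.

The quantities $x_S$ and $\kappa_{Sj}$ also converge exponentially fast. The solution $y_S$ is Lipschitz in them uniformly in rates and durations, because $|\partial_\kappa e^{-\kappa\gamma s}|\le1/\kappa$.

By (2), $\Psi_t$ is at least an inverse power of $t$. We may thus take $\ell=C_1\ln t$, with $C_1$ so large that all finite-size errors are $O(\Psi_t^{\,n}/t)$. From now on, $\tilde O$ ignores powers of $\ln t$, and hence powers of $N$.

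### 3. Elimination of the fast dipoles

Let the rates in $S$ be at most $g$, the others at least $\Gamma$, and $\theta=g/\Gamma\le1$. Split $L=L_f+L_S$ into fast and slow updates. Let $\Pi$ be the conditional expectation given $\sigma_S$, and let $\bar L=\Pi L_S\Pi$.

Under $\bar L$, spin $j\in S$ flips at rate $\gamma_j\pi(w_j|\sigma_S)$, which depends only on $X_S$. Thus $X_S$ is a two-state Markov chain whose mean obeys Eq. (4).

Since $\|L_S\|\le2g$ on $L^2(\pi)$, Duhamel's formula and the gap of $L_f$ give, for $\Pi f=0$,

$$\|P_uf\|_2\le\big(e^{-(1-c)\Gamma u}+C\theta\big)\|f\|_2.\tag{A6}$$

For $\rho=\Pi\rho$, put $\rho_s=e^{s\bar L}\rho$. Then $P_s\rho-\rho_s=\int_0^sP_{s-u}(1-\Pi)L_S\rho_u\,du$, so

$$\|P_s\rho-\rho_s\|_2\le C\theta\,(1+gs)\,\|\rho\|_2.\tag{A7}$$

Now start from any law $Q_0$, and let $s_0=(g\Gamma)^{-1/2}$. The probability that $S$ is updated before $s_0$ is at most $2\theta^{1/2}$. If it is not updated, the other spins reach conditional equilibrium up to $Ne^{-(1-c)\theta^{-1/2}}$.

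So $Q_{s_0}$ is close to $\rho\pi$, where $\rho=Q_0(\sigma_S)/\pi(\sigma_S)\le C$. Together with (A7), this gives for $s\ge s_0$

$$\|Q_s-\rho_s\pi\|\le C\big[\theta^{1/2}+\theta gs+Ne^{-(1-c)\theta^{-1/2}}\big].\tag{A8}$$

For $s<s_0$ the same bound holds for the marginal on $S$, since neither dynamics is likely to have changed $\sigma_S$.

### 4. Proof of Theorem 1

Call a site slow if its rate in the last stage is at most $g=(\ln t)^{d+2}/t$. By (2), this has probability $\tilde O(\Psi_t)$. There are three cases.

*(i) Fewer than $n$ sites are slow.* By (A3) and (A4), the quantity (A1) is smaller than any power of $t$. So is the sum in (5), because $|y_S-x_S|\le2e^{-\lambda_St}$.

*(ii) There are $n$ slow sites and a further site with rate at most $t^{-1/2}$.* This has probability $\tilde O(\Psi_t^{\,n}t^{-T/2W_1})$. Both (A1) and the sum are bounded, so this case belongs to the error term.

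*(iii) Exactly $n$ sites, forming a set $S$, are slow, and all other rates exceed $t^{-1/2}$.* This has probability $\tilde O(\Psi_t^{\,n})$, and all other terms of the sum are negligible. It suffices to show that (A1) equals $A_S(y_S-x_S)$ up to an inverse power of $t$.

Consider first an earlier stage, at temperature $T_k$ and of duration $s$. Let $g_k$ be the largest rate in $S$ during that stage. Its ratio to the smallest rate outside $S$ is at most $(gt^{1/2})^{T/T_k}$, an inverse power of $t$ up to logarithms.

If $g_ks\le(\ln t)^{d+2}$, then (A8) shows that $\langle X_S\rangle$ follows Eq. (4) with a power-law error. Otherwise, (A4) with $\Gamma=g_k$ shows that $\langle X_S\rangle$ ends at $x_S(T_k)$ up to a negligible error, and so does $y_S$. Equation (4) is a contraction, so the errors of the finitely many stages at most add.

In the last stage, use (A8) with $\Gamma=t^{-1/2}$. We transform (A1) in four steps, with $U=t^{1/2}$.

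1. Replace $Q_{t-u}$ by $\rho_{t-u}\pi$. By (A3) and (A8) the error is $\tilde O(t^{-1/4})$.
2. Drop the range $u>U$. By (A5) the error is $\tilde O(t^{-1/4})$.
3. Replace $\rho_{t-u}$ by $\rho_t$, and replace $V$ and $P_u$ by their versions with $S$ clamped. Use $P_u-e^{uL_f}=\int_0^ue^{(u-u')L_f}L_SP_{u'}\,du'$ and (A3). The error is $O(NUg)=\tilde O(t^{-1/2})$.
4. Extend the integral to infinity, using (A5) for the clamped system. The error is $\tilde O(t^{-1/4})$.

What remains is

$$\sum_{\sigma_S}\pi(\sigma_S)\,[\rho_t(\sigma_S)-1]\,\chi_0(\omega|\sigma_S),$$

where $\chi_0(\omega|\sigma_S)$ is the clamped stationary susceptibility of $\sigma_0$. It depends on $\sigma_S$ only through $X_S$. The sum therefore equals $A_S(y_S-x_S)$, up to the error carried over from the earlier stages. ∎

### 5. The equilibrium relaxation function

With $M=\sum_k\sigma_k$, we have $\phi(t)=\beta\,\overline{{\rm Cov}(P_t\sigma_0,M)}$. Appendix 2 applies with the field placed in the initial Gibbs state, whose second derivative is $O(N^2)$.

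Use the three cases above with $n=1$, whether or not there are fields. Cases (i) and (ii) are negligible as before. In case (iii), with slow site $j$, (A6) and (A7) give

$${\rm Cov}(P_t\sigma_0,M)=e^{-\lambda_jt}\,\frac{{\rm Cov}(\sigma_0,\sigma_j)\,{\rm Cov}(\sigma_j,M)}{{\rm Var}\,\sigma_j}+\tilde O(t^{-1/2}).$$

The covariances decay exponentially by Appendix 2. Averaging over $\gamma_j$, summing over $j$ and using translation invariance yields $\phi\sim\Phi G$ with

$$\Phi=\beta\,\overline{\kappa_0^{-m}\,{\rm Cov}(\sigma_0,M)^2/{\rm Var}\,\sigma_0}.$$

Now $\overline{{\rm Cov}(\sigma_0,M)}=\lim\overline{{\rm Var}M}/N$. This limit is positive, as one sees by conditioning on all spins outside a sublattice of spacing $R+1$. Hence $\Phi>0$. ∎

### 6. Proof of Theorem 2 and Eq. (8)

By translation invariance we may fix $S$ up to translations and sum over the responding site. Since $c=O(J)$, Appendix 2 reduces the problem to a fixed cube with error $O(J^5)$. There the susceptibility is a matrix element of $(-L-i\omega)^{-1}$. This resolvent has norm at most $1/\omega$, so the susceptibility is smooth in couplings and fields, uniformly in the rates.

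To first order in the couplings among the unclamped spins, their equations of motion close:

$$\gamma_k^{-1}\partial_s\langle\sigma_k\rangle=-\langle\sigma_k\rangle+\tanh\beta(h_k+E)+\beta\,{\rm sech}^2\beta(h_k+E)\sum_lJ_{kl}\langle\sigma_l\rangle.$$

With $D_k=\gamma_k/(\gamma_k-i\omega)$, their total susceptibility is

$$\beta\sum_kv_k\Big(1-2\beta p_k\sum_lJ_{kl}p_l\Big)D_k+\beta^2\sum_{k\ne l}J_{kl}v_kv_lD_kD_l+O(J^2).\tag{A9}$$

The clamped spins shift $h_k$ by $\sum_{j\in S}J_{kj}\sigma_j$. The part proportional to $X_S$ contains at least one shift from each site of $S$. The remainder in (A9) therefore contributes $O(J^{n+2})$ to $A_S$.

The factor $y_S-x_S$ is real and does not depend on the barriers outside $S$. Its average over the barriers and fields in $S$ is $O(J\Psi_t^{\,n})$, for two reasons:

- At $J=0$ it is odd in $h_j$ for $n=1$, and zero for $n=2$.
- Its $J$-derivative is bounded by $C(1+\lambda_St)e^{-\lambda_St}$, whose average is $O(\Psi_t^{\,n})$ by (2).

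Since $A_S$ does not depend on those barriers and fields, the average can be taken first. Averaging the other barriers then turns $D_k$ into $D$, and $D_kD_l$ into $D^2$. The sum in (5) becomes

$$a'D+b'D^2+O(J^{n+3}\Psi_t^{\,n}),$$

with real $a'=O(J^{n+1}\Psi_t^{\,n})$ and $b'=O(J^{n+2}\Psi_t^{\,n})$.

Likewise, $\chi=\chi_1D+\chi_2D^2+O(J^2)$, with $\chi_1=\beta\bar v$ and real $\chi_2=O(J)$. Inverting gives $D=\chi/\chi_1-\chi_2\chi^2/\chi_1^3+O(J^2)$. Substitution proves Theorem 2.

For Eq. (8), note that $\kappa_{Sj}=1+O(J^2)$. For $n=1$,

$$x_j=p_j+\beta v_j\sum_kJ_{jk}p_k+O(J^2),\qquad A_j=-2\beta^2\sum_kJ_{jk}v_kp_kD_k+O(J^2).$$

Averaging $-x_jA_j$ leaves only the diagonal terms and gives $K_1$. The other terms vanish by the symmetry of the fields or, in a uniform field, by that of the couplings.

For $n=2$,

$$x_{jk}=\beta J_{jk}+\beta^2\sum_lJ_{jl}J_{lk}+O(J^3),\qquad A_{jk}=-2\beta^3\sum_lJ_{jl}J_{lk}D_l+O(J^3).$$

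Since $A_{jk}$ does not depend on $J_{jk}$, the term $\beta J_{jk}$ averages out. The diagonal terms in $l$ give $K_2$. ∎
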